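\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[The order bound for Enriques surfaces]{A short proof of the order bound for automorphisms of Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsumoto, Ohashi and Rams showed that a lift of an automorphism of an Enriques surface acts on the anti-invariant lattice of the $K3$ cover with one of $31$ orders. We derive this from the equality case of the crystallographic restriction, without enumerating characteristic polynomials. Their mod $2$ constraint on dynamical degrees follows as well.
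\end{abstract}
\maketitle

\section{Introduction}

An automorphism of an Enriques surface can have positive entropy, yet its lifts always act with finite order on the anti-invariant cohomology of the $K3$ cover. Oguiso \cite{Og} used this to show that Lehmer's number is not a dynamical degree on an Enriques surface. Matsumoto, Ohashi and Rams \cite{MOR} then confined the order to an explicit list. This note gives a short and elementary proof of their theorem.

Let $f$ be an automorphism of an Enriques surface $S$, and let $\tilde f$ be either of its lifts to the $K3$ cover $\tilde S$. Write $M\subset H^2(\tilde S,\Z)$ for the sublattice fixed by the covering involution, and set
\[
N:=M^\perp,\qquad f_N:=\tilde f^*|_N .
\]

\begin{theorem}[{\cite[Theorem 1.1]{MOR}}]\label{th1}
The order of $f_N$ is finite and divides one of
\[
120,\ 90,\ 84,\ 72,\ 56,\ 48 .
\]
\end{theorem}

The consequence for entropy is stated in terms of the reductions $F_m\in\F_2[x]$ of the cyclotomic polynomials $\Phi_m$.

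\begin{theorem}[{\cite[Theorem 1.2]{MOR}}]\label{th2}
Modulo $2$, the minimal polynomial of the dynamical degree of $f$ is a product of powers of $F_1,F_3,F_5,F_7,F_9,F_{15}$.
\end{theorem}

The proof of Theorem~\ref{th1} in \cite{MOR} starts from two necessary conditions on the characteristic polynomial of $f_N$. It removes the cyclotomic factors of degree $12$ with a table of factorizations over $\F_2$. It removes the orders $11,22,35,70$ by passing through the discriminant groups to $M$ and studying the coefficients of a second characteristic polynomial. It ends with an enumeration, not written out there, of the remaining products of cyclotomic polynomials of degree $12$. Brandhorst, Rams and Shimada \cite{BRS} later excluded the orders $45,72,90$ and the factor $F_{15}$, building on the lemmas of \cite{MOR} and on machine computation. We do not reprove their refinement.

Our starting point is that the list has a closed description. Let $\varphi$ be Euler's function and put
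\[
\psi(n):=\sum_{q\,\|\,n,\ q>2}\varphi(q),
\]
where $q\,\|\,n$ means that $q$ is one of the prime powers in the prime factorization of $n$. The integers allowed by Theorem~\ref{th1} are exactly those with
\begin{equation}\label{eq-list}
\psi(n)\le 10,\qquad 11\nmid n,\qquad 35\nmid n .
\end{equation}
The classical crystallographic restriction (see \cite{Hi,BCK}) says that a rational matrix of order $n$ has size at least $\psi(n)$. We observe that when an isometry attains this bound, its order essentially determines the determinant of the quadratic space (Lemma~\ref{lem-main}). All three conditions in \eqref{eq-list} come from this one observation, and the argument never leaves the lattice $N$.

Two ingredients are shared with \cite{MOR}, and both are proved below. One is the determinant identity \eqref{eq-det}, whose proof is that of \cite[Proposition 5.1]{BF}. The other is Lemma~\ref{lem-plane}(a), which underlies \cite[Lemma 2.2(a)]{MOR} and goes back to Allcock \cite[Lemma 1]{Al}. The passage from Theorem~\ref{th1} to Theorem~\ref{th2} follows the idea of \cite{Og,MOR}.

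\medskip
\noindent{\bf Convention:} Surfaces are complex. For $a,b\in\Q^*$ we write $a\sim b$ if $ab$ is a square in $\Q$. The zero quadratic space has determinant $1$.

\section{Proof of Theorem \ref{th1}}

We use the standard description of the two lattices (see \cite{Na}): pullback identifies $\Num(S)(2)$ with $M$, and
\begin{equation}\label{eq-N}
M\simeq U(2)\oplus E_8(2),\qquad N\simeq U\oplus U(2)\oplus E_8(2).
\end{equation}
Here $U$ and $E_8$ are the even unimodular lattices of signatures $(1,1)$ and $(0,8)$, and $L(2)$ is $L$ with its form doubled. Thus $N$ has signature $(2,10)$, and $\det N=2^{10}$ is a square.

The finiteness of $\ord(f_N)$ is well known. Since $p_g(S)=0$, a nonzero holomorphic $2$-form on $\tilde S$ is anti-invariant, so its real and imaginary parts span a positive definite plane in $N\otimes\R$. The map $f_N$ preserves this plane and its negative definite complement. It therefore lies in the group $O(N)\cap(O(2)\times O(10))$, which is discrete and compact, hence finite. No further geometry is needed in this section.

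\begin{lemma}\label{lem-main}
Let $g\in O(N)$ have finite order $n$, and let $P:=\ker(g^2-1)\subset N\otimes\Q$. Then $P$ is nondegenerate and
\[
\psi(n)\le 12-\dim P .
\]
If equality holds, then modulo squares $\det P$ is the product of the odd primes dividing $n$, except that the prime $3$ may be missing.
\end{lemma}

\begin{proof}
As $g$ is an isometry of finite order, $N\otimes\Q$ is the orthogonal direct sum of $P$ and $W:=\operatorname{im}(g^2-1)$. So both are nondegenerate, and $\det P\sim\det W$. The characteristic polynomial of $g|_W$ is a product $\chi=\prod_i\Phi_{d_i}$ with $d_i\mid n$ and $d_i\ge3$. In particular $\dim W$ is even and $\det(g|_W)=1$. The bilinear form $(x,(g-g^{-1})y)$ on $W$ is alternating and nondegenerate, so its determinant $\det W\cdot\chi(1)\chi(-1)$ is a nonzero square. Hence
\begin{equation}\label{eq-det}
\det P\sim\prod_i\Phi_{d_i}(1)\Phi_{d_i}(-1).
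\end{equation}

If $q\,\|\,n$ and $q>2$, then $q\,\|\,d_i$ for some $i$. Moreover $\psi(d_i)$ is the sum, and $\varphi(d_i)$ the product, of the same integers $\varphi(q)\ge2$. Therefore
\[
\psi(n)\le\sum_i\psi(d_i)\le\sum_i\varphi(d_i)=12-\dim P .
\]

Suppose that both inequalities are equalities. The first then shows that each odd prime factor of $n$ divides exactly one $d_i$. A sum of integers $\ge2$ equals their product only if it has a single term or is $2+2$. So the second shows that each $d_i$ is of one of two kinds.
\begin{itemize}
\item $d_i=p^a$ or $2p^a$ with $p$ an odd prime. Then $\Phi_{d_i}(x)=\Phi_{p^a}(\pm x)$, and its contribution to \eqref{eq-det} is $p$.
\item $d_i=2^a\ge4$ or $d_i=12$. Then $\Phi_{d_i}$ is a polynomial in $x^2$, and its contribution is a square.
\end{itemize}
Multiplying the contributions proves the lemma.
\end{proof}

Let $e_1,e_2$ be the basis of the summand $U$ of $N$ with $e_1^2=e_2^2=0$ and $(e_1,e_2)=1$, and let $N^*$ be the dual lattice. By \eqref{eq-N}, $2N^*$ is spanned by $2e_1$, $2e_2$ and $U(2)\oplus E_8(2)$. So the classes of $e_1,e_2$ form an $\F_2$-basis of $N/2N^*$.

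\begin{lemma}\label{lem-plane}
{\rm (a)} Every isometry of $N$ fixes or swaps the classes of $e_1$ and $e_2$ in $N/2N^*$.

\noindent{\rm (b)} Every isometry of $N$ of odd order fixes two vectors of $N$ whose Gram determinant is $\equiv-1\pmod 8$.
\end{lemma}

\begin{proof}
If $x\equiv ae_1+be_2$ and $y\equiv ce_1+de_2$ modulo $2N^*$, then by \eqref{eq-N}
\begin{equation}\label{eq-cong}
x^2\equiv2ab\pmod 4,\qquad (x,y)\equiv ad+bc\pmod 2 .
\end{equation}
Thus the classes of $e_1$ and $e_2$ are the only nonzero ones on which $x^2\equiv0\pmod4$. This gives (a).

If $h$ has odd order $m$, it acts trivially on $N/2N^*$ by (a). So the $h$-fixed vectors
\[
v_i:=e_i+he_i+\dots+h^{m-1}e_i\qquad(i=1,2)
\]
satisfy $v_i\equiv e_i$ modulo $2N^*$. By \eqref{eq-cong}, $v_1^2$ and $v_2^2$ are multiples of $4$ and $(v_1,v_2)$ is odd. Hence $v_1^2v_2^2-(v_1,v_2)^2\equiv-1\pmod8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
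We first show that $n:=\ord(f_N)$ satisfies \eqref{eq-list}.

The number $\psi(n)$ is even, and it is at most $12$ by Lemma~\ref{lem-main}. Suppose that $\psi(n)=12$. Then equality holds in that lemma with $P=0$ and $\det P=1$, so $n=2^a3^b$. Now $\psi(3^b)\in\{0,2,6\}$ forces $\psi(2^a)\in\{12,10,6\}$, whereas $\psi(2^a)$ is zero or a power of $2$. Hence $\psi(n)\le10$.

Suppose that $m\in\{11,35\}$ divides $n$, and apply both lemmas to a power of $f_N$ of order $m$. Its space $P$ contains two vectors of $N$ with Gram determinant $\delta\equiv-1\pmod8$, so $\dim P\ge2$. Since $\psi(m)=10$, we get $\dim P=2$ and equality holds in Lemma~\ref{lem-main}. Thus $\delta\sim\det P\sim m$, and the integer $\delta m$ is a square. This is absurd, because $m\equiv3\pmod 8$ gives $\delta m\equiv5\pmod8$.

It remains to read off \eqref{eq-list}. The only odd prime powers that can divide $n$ are $3,5,7,9$. Since $35\nmid n$ and $\psi(63)=12$, the odd part $k$ of $n=2^ak$ appears in the first row below. The last row follows from $\psi(2^a)\le10-\psi(k)$, where $\psi(2^a)=2^{a-1}$ for $a\ge2$.
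\[
\begin{array}{c|cccccccc}
k&1&3&5&7&9&15&21&45\\ \hline
\psi(k)&0&2&4&6&6&6&8&10\\ \hline
n\text{ divides}&16&48&40&56&72&120&84&90
\end{array}
\]
As $16\mid48$ and $40\mid120$, the theorem is proved.
\end{proof}

\begin{remark}
The odd solutions of $\psi(m)=10$ are $11$, $35$ and $45$. For $m=45$ the same computation gives $\det P\sim15$, which is compatible with $\delta\equiv-1\pmod8$. This explains why $90$ stays on the list while $22$ and $70$ do not.
\end{remark}

\section{Dynamical degrees}

Let $p_f$ and $p_N$ be the characteristic polynomials of $f^*$ on $\Num(S)$ and of $f_N$. The dynamical degree $\lambda$ of $f$ is the largest absolute value of a root of $p_f$, and we write $s_\lambda$ for its minimal polynomial. We use the standard fact that if $\lambda>1$, then $p_f$ is $s_\lambda$ times a product of cyclotomic polynomials (see \cite[Theorem 3.2]{Mc} and \cite[\S2]{Og}).

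\begin{proof}[Proof of Theorem~\ref{th2}]
If $\lambda=1$, then $s_\lambda=\Phi_1$, so let $\lambda>1$. As $M$ and $N$ are each other's orthogonal complements in a unimodular lattice, there is a canonical isomorphism $N^*/N\cong M^*/M$. Also $M^*=\frac12M$ by \eqref{eq-N}. We obtain isomorphisms
\[
2N^*/2N\cong N^*/N\cong M^*/M\cong\Num(S)/2\Num(S),
\]
compatible with the actions of $f_N$ and $f^*$. On $N/2N^*$ the characteristic polynomial of $f_N$ is $F_1^2$, by Lemma~\ref{lem-plane}(a). Hence
\begin{equation}\label{eq-mod2}
(p_N\bmod2)=F_1^2\cdot(p_f\bmod 2).
\end{equation}

For odd $m$, the reduction of $\Phi_{2^am}$ is a power of $F_m$. The $F_m$ with $m$ odd are pairwise coprime, because $x^r-1$ is separable over $\F_2$ for odd $r$. So the left side of \eqref{eq-mod2} is a product of polynomials $F_m$ with $m$ an odd divisor of $\ord(f_N)$. After cancelling $F_1^2$ and the reductions of the cyclotomic factors of $p_f$, we see that $(s_\lambda\bmod2)$ is also such a product. By Theorem~\ref{th1}, only $m=1,3,5,7,9,15,21,45$ can occur. The last two are excluded because $F_{21}$ and $F_{45}$ have degrees $12$ and $24$, while $\deg s_\lambda\le10$.
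\end{proof}

\end{document}
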